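\documentclass[twocolumn,nofootinbib,amsmath,amssymb,aps,prd,floatfix]{revtex4-2}
\usepackage{hyperref}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cmplx}{\mathbb{C}}
\newcommand{\uene}{\text{U}(N)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}
\title{The two-vertex model of loop quantum gravity: classification of the reduced sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Besides its $\uene$ sector, the two-vertex model of loop quantum gravity is known to have three stable symmetry-reduced sectors when the number of edges is $N=4$. In this work we determine all the symmetry-reduced sectors, for every $N$. A sector is specified by a partition of the edges into blocks and by a finite group that permutes the blocks and acts through $\text{O}(4)$. Unless the sector is static, this action is that of a three-dimensional point group. We obtain global coordinates, the Hamiltonian and a dimension formula. We also prove that, among regular states, unions of sectors are the only closed sets stable under all the Hamiltonians with the corresponding symmetry. For $N=4$ there are exactly eighteen proper sectors with non-degenerate tetrahedra: the four known ones, six gauge fixings of other sectors, and eight new ones. Finally, we show that exactly seven polyhedra support a non-static isotropic sector that does not rely on $\uene$ invariance, and we exhibit a Bianchi I sector.
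\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Loop quantum gravity (LQG)~\cite{Thiemann} builds its states on graphs, and those supported on a fixed graph quantize a finite-dimensional phase space. This space can be described by spinors~\cite{LT} or by twisted geometries, that is, polyhedra glued along faces of equal area~\cite{FS,BDS}. Small graphs are thus a natural place to ask how the models of loop quantum cosmology (LQC)~\cite{AS} arise from the full theory.

The best studied example has two vertices and $N$ edges~\cite{RV,BDGL,BFGL}. Its standard Hamiltonian has a global $\uene$ symmetry. The sector reduced by this symmetry contains a single canonical pair, reproduces the effective Friedmann dynamics of the old LQC scheme~\cite{LMB,CGG}, and describes polyhedra that expand homothetically~\cite{GRV1}. The evolution outside it was first explored numerically~\cite{AGL}.

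Garay, Garay and Gugliotta~\cite{GGG} then solved the constraints for $N=4$ and found three larger stable sectors, which they called privileged-direction, bi-twist and inhomogeneous bi-twist. Their canonical variables were extended to arbitrary graphs in~\cite{GRV2}. More recently, the dynamics of the total area and of a global twist angle was solved for any $N$ and any initial data in~\cite{global}. These works do not determine which reduced sectors exist. To our knowledge, that question has remained open even for $N=4$.

In this work we answer it for every $N$. We represent each edge by a null vector in $\cmplx^4$. Imposing a continuous symmetry then amounts to replacing a group of edges by the sum of their vectors, and a discrete symmetry becomes a linear condition. The classification applies to every Hamiltonian with the relevant symmetry, and not only to the standard one.

The general mechanisms that we use are known. Invariant Hamiltonians preserve fixed-point sets, a fact applied to lattice gravity in~\cite{KL}, and their joint orbits are described by the stratification of Sjamaar and Lerman~\cite{SL}. Our treatment of fixed points in a quotient follows an idea of Luna~\cite{Luna}. Graph automorphisms were used to define homogeneous and isotropic quantum states in~\cite{BY}. Our contribution is the determination of the sectors of the two-vertex model.

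Section~\ref{sec:model} introduces the model and defines its sectors. Sections~\ref{sec:cont} and~\ref{sec:disc} classify the continuous and the discrete reductions. In Section~\ref{sec:four} we give the complete list for four edges, and in Section~\ref{sec:cosmo} we study the isotropic and Bianchi I sectors. Section~\ref{sec:concl} contains our conclusions.

\section{Two-vertex model}\label{sec:model}

\subsection{Spinorial phase space}

We follow the conventions of~\cite{GGG}. The edge $i$ carries a spinor $\ket{z_i}\in\cmplx^2$ at the vertex $\alpha$ and a spinor $\ket{w_i}$ at the vertex $\beta$. We collect them as the columns of two $2\times N$ matrices $Z$ and $W$. The symplectic potential is
\begin{equation}\label{eq:theta0}
\Theta=\frac{i}{2}\tr\left(Z^\dagger dZ+W^\dagger dW\right)+\text{c.c.}
\end{equation}
The area $A_i$ and the flux $\vec X_i$ are defined by $\ket{z_i}\bra{z_i}=A_i+\vec X_i\cdot\vec\sigma$, and the fluxes $\vec Y_i$ at $\beta$ are defined likewise.

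The matching constraints are $\langle z_i\ket{z_i}=\langle w_i\ket{w_i}$. The closure constraints, $\sum_i\vec X_i=\sum_i\vec Y_i=0$, generate one $\text{SU}(2)$ gauge group at each vertex. When the fluxes at a vertex are not coplanar, they are the area vectors of a unique convex polyhedron~\cite{BDS}.

In terms of $E^\alpha_{ij}=\langle z_i\ket{z_j}$, $F^\alpha_{ij}=z_i^0z_j^1-z_i^1z_j^0$ and their analogues at $\beta$, the standard Hamiltonian is
\begin{align}\label{eq:H}
H&=\sum_{i,j}\left[\lambda E^\alpha_{ij}E^\beta_{ij}+\gamma\,\text{Re}(F^\alpha_{ij}F^\beta_{ij})\right]\nonumber\\
&=\lambda\tr M^\dagger M+2\gamma\,\text{Re}\det M,\qquad M:=ZW^{\text t},
\end{align}
with $\lambda\in\real$ and $\gamma>0$. The last term follows from the Cauchy--Binet formula. All the dimensions quoted below are real, and are counted before imposing the Hamiltonian constraint.

\subsection{Symmetries and reduced sectors}

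The Hamiltonian is invariant under the group $\Gamma=\uene\rtimes\mathbb Z_2$ generated by
\begin{equation}
(Z,W)\mapsto(ZU,W\overline U),\qquad \tau:(Z,W)\mapsto(W,Z).
\end{equation}
The first transformation is generated by the quantities $\mathcal E_{ij}=E^\alpha_{ij}-E^\beta_{ji}$, and the second exchanges the vertices. The $\mathcal E_{ii}$ are the matching constraints, so the subgroup $T$ of diagonal matrices is gauge.

A symmetry reduction is defined by a closed subgroup $K\subset\Gamma$. We require $T\subset K$, so that the new constraints form a first-class system with the matching constraints. The reduction has two steps.

First, we reduce by the closure constraints and by the generators of the identity component $K_0$. The result will turn out to be a complex algebraic variety. Second, we keep the points of this variety that are fixed by the finite group $G=K/K_0$. We call \emph{sector} an irreducible component of this fixed set. It is \emph{proper} if it is not the unreduced model.

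A set is \emph{stable} if the trajectories that start in it remain in it. Level sets of conserved quantities are stable too, but in general they are not symmetry reductions and we will not count them. The four sectors discussed in~\cite{GGG} all fit our definition, as we will see in Section~\ref{sec:four}.

\section{Continuous symmetries}\label{sec:cont}

\subsection{Blocks of edges}

The complexified Lie algebra of $K$ contains the diagonal matrices. The elementary matrices $e_{ij}$, $i\neq j$, have distinct weights under $T$, so the algebra is spanned by the diagonal matrices and some of the $e_{ij}$. The pairs $(i,j)$ that occur form a symmetric relation, by Hermitian conjugation. The relation is also transitive, since $[e_{ij},e_{jl}]=e_{il}$ for $i\ne l$. Hence there is a partition $\pi$ of the edges into blocks $I$ such that
\begin{equation}
K_0=\prod_{I\in\pi}\text{U}(|I|),
\end{equation}
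and the constraints are $\mathcal E_{ij}=0$ for $i,j$ in the same block.

The subspaces $\cmplx^I$ carry inequivalent irreducible representations of $K_0$, so its normalizer permutes them. Therefore, the possible groups $G$ are the subgroups of
\begin{equation}
\mathcal G_\pi:=\{\text{size-preserving permutations of blocks}\}\times\mathbb Z_2 .
\end{equation}
For the trivial partition, whose blocks are single edges, $\mathcal G_\pi=S_N\times\mathbb Z_2$ is the automorphism group of the graph.

Let $Z_I$ and $W_I$ be the submatrices associated with a block. Its constraints read $Z_I^\dagger Z_I=W_I^{\text t}\overline W_I$. As in the $\uene$ sector, they hold if and only if $Z_I=u_I\overline W_I$ for some $u_I\in\text U(2)$. Then
\begin{equation}\label{eq:polar}
M_I:=Z_IW_I^{\text t}=Z_IZ_I^\dagger u_I=(A_I+\vec X_I\cdot\vec\sigma)\,u_I,
\end{equation}
where $A_I$ and $\vec X_I$ are the total area and flux of the block.

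The matrix $M_I$ labels the $\text U(|I|)$ orbits. Indeed, it determines $Z_IZ_I^\dagger=(M_IM_I^\dagger)^{1/2}$, and hence $Z_I$ up to $\text U(|I|)$. Once $Z_I$ is fixed, it also determines $W_I^{\text t}=Z_I^\dagger u_I$, because $Z_I$ is injective on the range of $Z_I^\dagger$. By the polar decomposition, every $2\times2$ matrix occurs if $|I|\geq2$, and every singular matrix occurs if $|I|=1$.

We identify matrices with vectors of $\cmplx^4$ through $M_I=v_I^0+iv_I^a\sigma^a$, so that
\begin{equation}
\det M_I=v_I\cdot v_I,\qquad \tr M_I^\dagger M_I=2|v_I|^2 .
\end{equation}
The scalar product is bilinear. Thus, \emph{a single edge is a null vector of $\cmplx^4$, and a larger block is an arbitrary vector}. For a single edge this is the classical description of the punctured cotangent bundle of a sphere~\cite{Rawnsley}. The group $\text{SU}(2)\times\text{SU}(2)$ acts on all the vectors as $\text{SO}(4)$, while $\tau$ transposes $M_I$ and acts as a reflection.

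To obtain canonical variables, write $u_I=e^{i\Phi_I/2}h_I$ with $h_I\in\text{SU}(2)$. The matrices $h_I$ and $-i(\vec X_I\cdot\vec\sigma)h_I$ correspond to two orthogonal real vectors $n_I$ and $q_I$, with $|n_I|=1$ and $|q_I|=|\vec X_I|\leq A_I$. Equation~\eqref{eq:polar} gives
\begin{align}
v_I&=e^{i\Phi_I/2}(A_In_I+iq_I),\label{eq:v}\\
2A_I^2&=|v_I|^2+|v_I\cdot v_I|.\label{eq:area}
\end{align}
Substituting $\overline W_I=u_I^\dagger Z_I$ in~\eqref{eq:theta0}, the terms with $dZ_I$ cancel and leave $i\tr(Z_IZ_I^\dagger du_I\,u_I^\dagger)$ for each block. Hence
\begin{equation}\label{eq:theta}
\Theta=\sum_I\left(-A_I\,d\Phi_I+2q_I\cdot dn_I\right).
\end{equation}
A block therefore behaves as one edge with a $\text U(2)$ holonomy. For a single edge $|q_i|=A_i$, and $\Phi_i$ can be absorbed in a rotation of the pair $(n_i,q_i)$. With the choice $\Phi_i=0$, $h_i$ is the usual holonomy, up to a constant change of frame at $\beta$.

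The closure constraints are the generators of $\text{SO}(4)$, so by~\eqref{eq:theta} they become
\begin{equation}\label{eq:closure}
\mathcal J:=\sum_I n_I\wedge q_I=0 .
\end{equation}
We will say that a configuration $(v_I)$ is \emph{balanced} if it satisfies this equation. Finally, the Hamiltonian is
\begin{equation}\label{eq:Hv}
H=2\lambda|v|^2+2\gamma\,\text{Re}(v\cdot v),\qquad v:=\sum_Iv_I .
\end{equation}

\subsection{Global parametrization}

The reduced phase space $P_\pi$ is the set of balanced configurations modulo $\text{SO}(4)$. We can parametrize it without fixing any gauge, by means of two classical results.

The first is the Kempf--Ness theorem~\cite{KN}, used for a single vertex in~\cite{FL}. If a compact group acts unitarily on a complex vector space, the quotient of the zero set of its quadratic generators is homeomorphic to the affine variety whose coordinates are the invariant holomorphic polynomials.

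The second is the description of these polynomials~\cite{Weyl}. The invariants of $\text{GL}(|I|,\cmplx)$ are generated by the contractions of vectors with covectors, which here are the entries of $M_I$. Those of $\text{SO}(4,\cmplx)$ are generated by scalar products and determinants.

It follows that a point of $P_\pi$ is the same thing as a set of values of
\begin{equation}\label{eq:inv}
s_{IJ}:=2v_I\cdot v_J,\qquad \det(v_{I_1},v_{I_2},v_{I_3},v_{I_4}),
\end{equation}
taken on some configuration, balanced or not. For single edges $s_{ij}=F^\alpha_{ij}F^\beta_{ij}$ and $s_{ii}=0$. The group $\mathcal G_\pi$ permutes the labels, and $\tau$ reverses the sign of the determinants.

Let $\pi$ have $k$ blocks, $k_1$ of which are single edges. If $k\leq3$ there are no determinants. The $s_{IJ}$ are then free, so that
\begin{equation}\label{eq:small}
P_\pi=\cmplx^{k(k+1)/2-k_1},
\end{equation}
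and $\tau$ acts trivially. If $k\geq3$, Eq.~\eqref{eq:dim} below gives $\dim P_\pi=8k-2k_1-12$.

Note that the system \eqref{eq:theta}--\eqref{eq:Hv} depends only on $k$ and $k_1$. The case $k=1$ is the $\uene$ sector. The cases $k=2$ with $k_1=1$ and $k_1=0$ extend the privileged-direction and bi-twist sectors to every $N\geq4$, with unchanged dynamics.

\section{Discrete symmetries}\label{sec:disc}

\subsection{Classification}

Fix $\pi$ and a subgroup $G\subset\mathcal G_\pi$. Let $\chi(g)=-1$ if $g$ exchanges the vertices, and $\chi(g)=1$ otherwise. Given a representation $\rho:G\to\text O(4)$ with $\det\rho=\chi$, consider the configurations such that
\begin{equation}\label{eq:sym}
v_{gI}=\rho(g)\,v_I\qquad\text{for all }g\in G .
\end{equation}

They are specified by one vector for each $G$-orbit of blocks. This vector lies in the complexification of the subspace $V_I\subset\real^4$ fixed by the stabilizer of $I$, and it is null if $I$ is a single edge. Let $d_I=\dim V_I$. The allowed vectors form an irreducible variety, with one exception. For a single edge with $d_I=2$ they form two complex lines, one for each orientation of $V_I$.

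We denote by $o$ a choice of one line for each such orbit, and by $\mathcal C(\rho,o)$ the resulting irreducible variety of configurations. Its balanced configurations define a subset $S(\rho,o)\subset P_\pi$.

We call a configuration \emph{planar} if the real and imaginary parts of its vectors span at most two dimensions. The bivectors $n_I\wedge q_I$ are then proportional, so the fluxes $\vec X_I$ are collinear. A balanced configuration is \emph{regular} if it is not planar, $v_i\neq0$ for the single edges, and $s_{II}\neq0$ for the other blocks. The group $\text{SO}(4)$ acts freely on these configurations, so they define a symplectic manifold $P_\pi^{\text{reg}}$. For the trivial partition, it contains every state whose polyhedra have $N$ faces and non-zero volume.

The classification consists of the following statements.
\begin{enumerate}
\item[(a)] \emph{Each $S(\rho,o)$ is an irreducible subvariety of $P_\pi$. It is stable under every smooth function of the spinors that is invariant under $K$ and under the gauge transformations.}
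\item[(b)] \emph{The fixed set of $G$ is the union of the $S(\rho,o)$, which are finite in number. The sectors are the maximal members of this list.}
\item[(c)] \emph{If $S(\rho,o)$ contains a regular point, it is a sector, and it determines $(\rho,o)$ up to conjugation in $\text{SO}(4)$. Its dimension is}
\begin{equation}\label{eq:dim}
\dim S=2\Big[\sum_{\text{orbits}}(d_I-\theta_I)-\kappa\Big].
\end{equation}
\emph{Here $\theta_I$ is $1$ for single edges and $0$ otherwise, and $\kappa$ is the dimension of the centralizer $\mathcal Z$ of $\rho(G)$ in $\text{SO}(4)$.}
\end{enumerate}

Let us prove (a). We first show that every configuration in $\mathcal C(\rho,o)$ has the same invariants~\eqref{eq:inv} as a balanced configuration in $\mathcal C(\rho,o)$. Consider its orbit under the connected complex group generated by the Lie algebra of $\mathcal Z$. The closure of this orbit lies in $\mathcal C(\rho,o)$, and the invariants are constant on it. By~\eqref{eq:area} we have $A_I\geq|v_I|/\sqrt2$, so the total area $A=\sum_IA_I$ attains a minimum there.

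For a real antisymmetric matrix $a$, the variation $\delta v_I=iav_I$ preserves $v_I\cdot v_I$. Equation~\eqref{eq:v} gives $\delta|v_I|^2=4A_I\,q_I\cdot an_I$, and hence
\begin{equation}
\delta A=\sum_Iq_I\cdot an_I .
\end{equation}
This is the pairing of $a$ with $\mathcal J$. At the minimum it vanishes for every $a$ in the Lie algebra of $\mathcal Z$. But~\eqref{eq:sym} implies that $\mathcal J$ commutes with $\rho(G)$, so it belongs to that Lie algebra. Therefore $\mathcal J=0$ at the minimum.

Thus $S(\rho,o)$ is the image of the irreducible variety $\mathcal C(\rho,o)$ under the polynomial map~\eqref{eq:inv}. It is also closed in the usual topology, being the image of a closed set in a quotient by a compact group. A polynomial image that is closed in this sense is a subvariety~\cite{Mumford}, and it is irreducible.

The flow of an invariant Hamiltonian preserves the constraints and descends to the vectors $v_I$. It commutes with the maps $v_I\mapsto\rho(g)v_{g^{-1}I}$, which are induced by $K$ and by gauge transformations. Hence it preserves~\eqref{eq:sym}. A vector $v_i$ could only move to the other null line by passing through zero. This cannot happen, because $z_i=w_i=0$ is the fixed set of a $\text U(1)$ gauge symmetry and is therefore invariant. This completes the proof of (a).

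To prove (b), note that a balanced configuration defines a fixed point if and only if, for each $g$, there is $R_g\in\text O(4)$ with
\begin{equation}
R_gv_I=v_{gI},\qquad \det R_g=\chi(g).
\end{equation}
In particular, all the points of $S(\rho,o)$ are fixed. Conversely, given a fixed point, let $V\subset\real^4$ be the span of the real and imaginary parts of the $v_I$. Each $R_g$ preserves $V$ and is uniquely determined on it, so the restrictions form a representation $\rho_V$.

If $V=\real^4$, we take $\rho=\rho_V$. Otherwise, we extend $\rho_V$ by the character $\chi\det\rho_V$ on one direction orthogonal to $V$, and trivially on the rest. In both cases $\det\rho=\chi$ and~\eqref{eq:sym} holds. Since a finite group has finitely many four-dimensional orthogonal representations up to conjugation, (b) follows.

For (c), suppose that a regular point belongs to both $S(\rho,o)$ and $S(\rho',o')$. Its two representatives are related by some $R\in\text{SO}(4)$. The maps $R\rho(g)R^{-1}$ and $\rho'(g)$ agree on a subspace of dimension at least three and have the same determinant, so they are equal. Since the $v_i$ do not vanish, $R$ also takes $o$ to $o'$. Hence the two sets coincide, and $S(\rho,o)$ is maximal.

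Taking $\rho'=\rho$ shows that two regular representatives in $\mathcal C(\rho,o)$ of the same point differ by an element of $\mathcal Z$. Near a regular configuration, $\mathcal C(\rho,o)$ is the fixed set of a finite group of canonical transformations. It is thus a symplectic manifold, of dimension $2\sum(d_I-\theta_I)$. The group $\mathcal Z$ acts freely on it, and $\mathcal J=0$ amounts to the vanishing of its $\kappa$ generators. Symplectic reduction gives~\eqref{eq:dim} near this point, and hence everywhere by irreducibility.

The argument used in (a) has one more consequence: the non-regular points form a subvariety of $P_\pi$. Indeed, $s_{II}=0$ is a polynomial condition. The minimization applies with the group $\text{SO}(4)$ to the configurations with $v_i=0$. It applies with the group $\text{SO}(2)$ to the configurations in a fixed plane, for each choice of null lines.

By irreducibility, a set $S(\rho,o)$ without regular points is either entirely planar or has a block of identically vanishing area. For $k\geq3$, the space $P_\pi$ itself has regular points, since a generic matrix $s_{IJ}$ has rank at least three and no accidental zeros.

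\subsection{Completeness}\label{sec:compl}

The sectors can also be characterized dynamically: \emph{a closed subset of $P^{\text{reg}}_\pi$ is stable under every smooth $\mathcal G_\pi$-invariant Hamiltonian on $P^{\text{reg}}_\pi$ if and only if it is a union of regular parts of sectors.} For the trivial partition, this concerns all the Hamiltonians that respect the automorphisms of the graph. It includes those built with holonomies or volumes, wherever they are smooth.

A $G$-invariant flow preserves the fixed set of $G$. By the proof of (c), the regular parts of the different $S(\rho,o)$ are disjoint. They are closed and finite in number, so each of them is stable. This proves one implication.

For the converse we use the argument of~\cite{SL}. Let $p$ be a point of a closed stable set, let $G$ be its stabilizer in $\mathcal G_\pi$, and let $S$ be the sector of $G$ that contains it. Denote by $\mathcal M$ the manifold of regular points whose stabilizer is exactly $G$. Invariant flows preserve $\mathcal M$.

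At a point of $\mathcal M$, take a function with small support whose differential is any given $G$-invariant covector, and sum it over $\mathcal G_\pi$. The Hamiltonian vectors of these sums span the $G$-invariant tangent vectors, that is, the tangent space of $\mathcal M$. Hence the joint orbits of the invariant flows are open in $\mathcal M$, and they are its connected components.

Now $S\cap\mathcal M$ is obtained from $S$ by removing the non-regular points and the points fixed by some $g\notin G$. These form a subvariety that does not contain $p$. The complement of a proper subvariety in an irreducible variety is connected and dense~\cite{Mumford}. Thus the stable set contains $S\cap\mathcal M$ and, being closed, the whole regular part of $S$.

\subsection{Point groups}\label{sec:point}

The total vector $v$ in~\eqref{eq:Hv} is invariant under $\rho(G)$. If $\rho$ has no invariant vector, then $v=0$, and both $H$ and its differential vanish. Such a sector is \emph{static}: all its points are equilibria of $H$.

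In every other case we can take the invariant vector to be $e_0=(1,0,0,0)$. Then \emph{$\rho(G)$ is a finite subgroup of $\text O(3)$}, and these point groups are well known~\cite{CS}. Their rotations act on the $M_I$ by conjugation and are symmetries of each polyhedron. Their improper elements exchange the two polyhedra.

There are three types of single edges with non-zero area. Their stabilizers fix all of $\real^3$, a mirror plane or a rotation axis, and we call them general, mirror and axis edges. For the trivial partition, let $m_3$, $m_2$ and $m_1$ be the numbers of orbits of each type. Equation~\eqref{eq:dim} becomes
\begin{equation}\label{eq:dimpoint}
\dim S=2\,(3m_3+2m_2+m_1-\kappa).
\end{equation}
A bivector of $\real e_0\oplus\real^3$ consists of a polar and an axial vector, so $\kappa$ counts the invariant vectors of both kinds. In Schoenflies notation, with $n\geq2$, we get
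\begin{equation}\label{eq:kappa}
\begin{array}{c|ccccc}
\rho(G)&C_1&C_s,C_i&C_n&C_{nv},C_{nh},S_{2n}&\text{others}\\ \hline
\kappa&6&3&2&1&0
\end{array}
\end{equation}
When $\kappa=0$, the closure constraints hold identically. The variables in~\eqref{eq:theta} for one block of each orbit then parametrize the sector, up to finitely many identifications.

Apart from $C_1$, $C_s$, $C_n$ and $C_{nv}$, a point group has no invariant vector in $\real^3$. Hence $v=\omega e_0$ with $\omega=\sum_Iv_I^0$, and
\begin{equation}\label{eq:Hnonpolar}
H=2|\omega|^2\left[\lambda+\gamma\cos(2\arg\omega)\right].
\end{equation}
This is the $\uene$ Hamiltonian, with $|\omega|$ in place of the total area. The anisotropy invariant $L$ of~\cite{global} reads $L^2=|v|^4-|v\cdot v|^2$ in our variables. It therefore vanishes on all these sectors, however many degrees of freedom they have, and they obey the generalized Friedmann equation of~\cite{global} without its anisotropy term.

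\section{Two-vertex, four-edge model}\label{sec:four}

We now list all the sectors for $N=4$ that contain a pair of tetrahedra with non-zero volumes. We call them non-degenerate, and we count them up to relabeling of the edges and vertices.

Consider first the trivial partition. Define
\begin{equation}
t_1=s_{12}s_{34},\qquad t_2=s_{13}s_{24},\qquad t_3=s_{14}s_{23},
\end{equation}
and $\epsilon=4\det(v_1,v_2,v_3,v_4)$. Every complex symmetric $4\times4$ matrix is a Gram matrix, and a reflection reverses $\epsilon$. Hence the phase space is the hypersurface of $\cmplx^7$ given by
\begin{equation}
\epsilon^2=Q:=\det(s_{ij})=(t_3-t_1-t_2)^2-4t_1t_2 .
\end{equation}

Degeneracy can be read from these coordinates. At the vertex $\nu$, the cross ratio of the four unit normals, seen as points of the Riemann sphere, is $\xi^\nu=F^\nu_{12}F^\nu_{34}/(F^\nu_{13}F^\nu_{24})$. It is real or undefined precisely when the normals lie on a circle or some area vanishes. By closure, this happens precisely when the fluxes are coplanar.

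The Pl\"ucker identity $F_{12}F_{34}-F_{13}F_{24}+F_{14}F_{23}=0$ gives
\begin{equation}\label{eq:cross}
\xi^\alpha\xi^\beta=\frac{t_1}{t_2},\qquad(1-\xi^\alpha)(1-\xi^\beta)=\frac{t_3}{t_2}.
\end{equation}
Thus $\xi^\alpha$ and $\xi^\beta$ are the roots of $t_2\xi^2+(t_3-t_1-t_2)\xi+t_1$, whose discriminant is $Q$. A point is non-degenerate if and only if $t_2\neq0$ and neither root is real.

An element of $G\subset S_4\times\mathbb Z_2$ permutes the $s_{ij}$. It multiplies $\epsilon$ by the product of $\chi$ and the sign of the permutation. The fixed set of $G$ is therefore obtained by equating the $s_{ij}$ along the orbits of its projection to $S_4$ and, if some element reverses $\epsilon$, by setting $\epsilon=0$. Both alternatives occur for every projection. The eleven conjugacy classes of subgroups of $S_4$ give the eight patterns in Table~\ref{tab:patterns}.

\begin{table*}
\caption{Fixed subspaces of the subgroups of $S_4$, and the restriction of $Q$ to them.}\label{tab:patterns}
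\begin{ruledtabular}
\begin{tabular}{clll}
Pattern&Subgroups&$(s_{12},s_{34};s_{13},s_{24};s_{14},s_{23})$&$Q$\\ \hline
I&trivial&arbitrary&irreducible\\
II&$\langle(12)\rangle$&$(a,a';b,c;c,b)$&$aa'(aa'-4bc)$\\
III&$\langle(12)(34)\rangle$&$(a,a';b,b;c,c)$&$[aa'-(b+c)^2][aa'-(b-c)^2]$\\
IV&$\langle(12),(34)\rangle$&$(a,a';b,b;b,b)$&$aa'(aa'-4b^2)$\\
V&$\langle(12)(34),(13)(24)\rangle$&$(a,a;b,b;c,c)$&$[a^2-(b+c)^2][a^2-(b-c)^2]$\\
VI&$\langle(1324)\rangle$, $\langle(1324),(12)\rangle$&$(a,a;b,b;b,b)$&$a^2(a^2-4b^2)$\\
VII&$\langle(123)\rangle$, $S_3$&$(a,b;a,b;b,a)$&$-3a^2b^2$\\
VIII&$A_4$, $S_4$&$(a,a;a,a;a,a)$&$-3a^4$
\end{tabular}
\end{ruledtabular}
\end{table*}

In pattern I the polynomial $Q$ is irreducible. Indeed, it is quadratic in $s_{12}$, its coefficients have no common factor, and its discriminant $16s_{34}^2t_2t_3$ is not a square.

Suppose first that $\epsilon$ is not set to zero. In patterns I--VI, $Q$ is not a square, so $\epsilon^2=Q$ is irreducible. In patterns VII and VIII there are two components, exchanged by $\tau$. Each of these sets contains points with $t_1=t_2=t_3\neq0$, where the cross ratios are $e^{\pm i\pi/3}$. We obtain eight non-degenerate sectors, one of which is the unreduced model.

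Suppose now that $\epsilon=0$, so that $\xi^\alpha=\xi^\beta$. If $t_2=t_3$, Eq.~\eqref{eq:cross} forces this common value to be $0$ or $2$. This discards all the patterns except I, III and V.

Pattern I gives one component. Pattern III gives two, which are inequivalent because the relabelings that preserve the pattern also preserve $(b\pm c)^2$. Pattern V gives the plane $a+b+c=0$ and three planes equivalent to $a=b+c$. On these planes $(\xi^\alpha)^2=a^2/b^2$ with $a/b$ arbitrary, so they are non-degenerate. So are the other three components, since each contains one of the planes. We obtain five further sectors.

For the remaining partitions, $P_\pi$ is the linear space~\eqref{eq:small}. The only non-trivial discrete symmetries are the exchange of the two single edges in $2+1+1$ and the exchange of the two blocks in $2+2$. This gives six sectors. They are non-degenerate, because they contain the regular tetrahedra of the $\text U(4)$ sector.

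In total, \emph{there are exactly eighteen proper non-degenerate sectors}. They are listed in Table~\ref{tab:list}.

\begin{table*}
\caption{The proper non-degenerate sectors for $N=4$. The letters $I$ and $J$ denote blocks with two edges.}\label{tab:list}
\begin{ruledtabular}
\begin{tabular}{cllcl}
No.&Partition&Conditions&Dimension&Identification\\ \hline
1&$1+1+1+1$&$\epsilon=0$&10&new\\
2&&II&8&gauge fixing of 13\\
3&&III&8&inhomogeneous bi-twist sector~\cite{GGG}\\
4&&III, $aa'=(b-c)^2$&6&new\\
5&&III, $aa'=(b+c)^2$&6&new\\
6&&IV&6&gauge fixing of 15\\
7&&V&6&new\\
8&&V, $a=b+c$&4&new\\
9&&V, $a+b+c=0$&4&new (static)\\
10&&VI&4&gauge fixing of 16\\
11&&VII (one component)&4&gauge fixing of 17\\
12&&VIII (one component)&2&gauge fixing of 18\\ \hline
13&$2+1+1$&none&8&new\\
14&&$s_{I3}=s_{I4}$&6&gauge fixing of 15\\
15&$2+2$&none&6&bi-twist sector~\cite{GGG}\\
16&&$s_{II}=s_{JJ}$&4&new\\
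17&$3+1$&none&4&privileged-direction sector~\cite{GGG}\\
18&$4$&none&2&$\text U(4)$ sector~\cite{BDGL,BFGL}
\end{tabular}
\end{ruledtabular}
\end{table*}

Sectors 15, 17 and 18 are defined by the same constraints as in~\cite{GGG}. In the inhomogeneous bi-twist sector, the parametrization of that work gives $\ket{z_2}=\sigma^3\ket{z_1}$ and $\ket{z_4}=\sigma^3\ket{z_3}$, and likewise at $\beta$. This is Eq.~\eqref{eq:sym} for $C_2$ with two general orbits. It is sector 3, and~\eqref{eq:dimpoint} confirms its dimension, $2(6-2)=8$.

Six entries repeat the dynamics of other entries. To see this, suppose that a reflection with unit normal $e$ exchanges two single edges, so that $v_{i,j}=\eta\pm\mu e$ with $\eta\cdot e=0$ and $\eta\cdot\eta=-\mu^2$. Formula~\eqref{eq:area}, applied to $v_i+v_j=2\eta$, then gives $A_i+A_j$. In other words, $M_I=Pu$ for $I=\{i,j\}$, with $P\geq0$, $u$ unitary and $\tr P=2(A_i+A_j)$. Hence
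\begin{equation}
\|Z_I-u\overline W_I\|^2=4(A_i+A_j)-2\tr P=0,
\end{equation}
and so $\mathcal E_{ij}=0$.

Sectors 2, 6, 10, 11, 12 and 14 are fixed by $\tau$ combined with any transposition of single edges that preserves their $s_{IJ}$. Such an element is represented by an involution of determinant $-1$, that is, by a reflection or by its negative. The second option fixes only a line. It forces the other edges to vanish or, in sector 14, it imposes $2s_{I3}^2=s_{II}s_{34}$.

Generically the element is therefore a reflection, and by continuity these six sectors satisfy the constraints of a coarser partition. The map $s_{IJ}=\sum_{i\in I,j\in J}s_{ij}$ takes each of them onto the sector indicated in Table~\ref{tab:list}, and it is at most two-to-one. In this sense they are gauge fixings. Removing them leaves the four known sectors and eight new ones.

Let us describe some of the latter. Sector 1 is larger than any of those in~\cite{GGG}. It is fixed by $\tau$, so its two tetrahedra are related by a rotation, whereas in the $\uene$ sector they are mirror images. It exists for every $N\geq4$, with point group $C_s$ and $N$ mirror edges, and has dimension $4N-6$.

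Sector 7 has point group $D_2$ and one general orbit. It describes two tetrahedra with congruent faces and independent shapes. Since $\kappa=0$, it is parametrized by one point $n_1$ of the three-sphere and its momentum $8q_1$. Let $\vartheta$ be the angle between $n_1$ and $e_0$, $p_\vartheta$ its conjugate momentum, and $\ell$ the angular momentum on the remaining two-sphere. Then $\omega=4v_1^0$, and~\eqref{eq:Hnonpolar} becomes
\begin{equation}
H=\tfrac12p_\vartheta^2(\lambda+\gamma\cos2\vartheta)+\tfrac12(\lambda+\gamma)\,\ell^2\cot^2\vartheta .
\end{equation}
The isotropic Hamiltonian is recovered for $\ell=0$. Moreover, $\omega^2=2(a+b+c)$, which shows that sector 9 is static.

\section{Isotropic and Bianchi I sectors}\label{sec:cosmo}

\subsection{Isotropy without $\uene$ invariance}

The stability of the $\uene$ sector relies on a symmetry that a general Hamiltonian on the graph does not have. By Section~\ref{sec:compl}, the reductions that survive for every Hamiltonian respecting the graph automorphisms are those of the trivial partition. Let us find the ones with a single canonical pair. We assume that $H$ does not vanish identically on the sector, and that the sector contains polyhedra with $N$ distinct faces and non-zero volume.

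The first assumption gives a point group, and the second allows us to use~\eqref{eq:dimpoint}. We need $3m_3+2m_2+m_1=\kappa+1$. An axis edge has the form
\begin{equation}\label{eq:axis}
v_i=A_ie^{i\Phi_i/2}(e_0-i\nu_i),
\end{equation}
where $\nu_i$ is a unit vector along the axis. By~\eqref{eq:polar}, its flux is $\vec X_i=A_i\nu_i$. We now go through the values in~\eqref{eq:kappa}.

For $\kappa=6$ and $\kappa=3$ there are no axis edges. The only solution consists of two mirror edges of $C_s$, which do not form a polyhedron.

For $\kappa=2$ and $\kappa=1$ there is a single rotation axis. If all the edges are axis edges, the fluxes are collinear. Otherwise there is one general orbit of $C_n$, or one mirror orbit of $C_{nv}$ or $C_{nh}$. The rotations about the axis then permute the fluxes transitively, and closure makes them orthogonal to the axis. The volume vanishes in all these cases.

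For $\kappa=0$ there is a single orbit of axis edges. For the dihedral families, such an orbit of directions is collinear or coplanar. For the tetrahedral, octahedral and icosahedral families, the orbits have $4$, $6$, $8$, $12$, $12$, $20$ or $30$ directions. Each of these defines a sector through~\eqref{eq:axis}, with $A_i=A/N$ and $\Phi_i=\Phi$. On it, $\Theta=-A\,d\Phi$ and $H=2A^2(\lambda+\gamma\cos\Phi)$.

Therefore, \emph{there are exactly seven such sectors. Their polyhedra are the five Platonic solids, the rhombic dodecahedron and the rhombic triacontahedron.} In particular, they exist only for $N=4$, $6$, $8$, $12$, $20$ and $30$.

\subsection{Bianchi I sector}

The comparison with anisotropic cosmologies was left open in~\cite{GGG}. For a different Hamiltonian, the four-edge graph had been related to Bianchi IX in~\cite{BMR}. The classification provides a simple setting for this comparison.

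Take $N=6$ and the group $D_2$ with three orbits of axis edges. The normals in~\eqref{eq:axis} are $\pm e_a$, with $a=1,2,3$, and opposite faces share the values $A_a$ and $\Phi_a$. The polyhedra are rectangular boxes, and
\begin{equation}
\Theta=-2\sum_aA_a\,d\Phi_a,\qquad h_{\pm a}=e^{\pm i\Phi_a\sigma^a/2}.
\end{equation}
This is the phase space of diagonal Bianchi I cosmology, with triad components proportional to $A_a$ and connection components proportional to $\Phi_a$. It is stable under any Hamiltonian invariant under permutations of the edges.

Consider, for instance, a Hamiltonian of the type proposed in~\cite{RV},
\begin{equation}
H'=\sum_{i,j}\tr\left(h_ih_j^{-1}\big[\vec X_i\cdot\vec\sigma,\vec X_j\cdot\vec\sigma\big]\right),
\end{equation}
and let $y_a=A_a\sin(\Phi_a/2)$. Equal or opposite faces do not contribute. For faces along $a\neq b$, the commutator is $2iA_aA_b(\nu_i\times\nu_j)\cdot\vec\sigma$. The component of $h_ih_j^{-1}$ along $(\nu_i\times\nu_j)\cdot\vec\sigma$ is $i\sin(\Phi_a/2)\sin(\Phi_b/2)$, so the trace equals $-4y_ay_b$. There are eight ordered pairs of faces for each pair of directions, and hence
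\begin{align}\label{eq:bianchi}
H'&=-32\sum_{a<b}y_ay_b\nonumber\\
&=-96\,\bar y^2+16\sum_a(y_a-\bar y)^2,
\end{align}
where $\bar y$ is the mean of the $y_a$. Up to normalization, this is the effective vacuum Bianchi I constraint of LQC with a constant polymerization scale and the volume as lapse~\cite{Bojowald,Chiou}. Its two terms are the expansion and the shear.

The standard Hamiltonian behaves differently. Here $\omega=2\sum_aA_ae^{i\Phi_a/2}$, and in the spatially flat case $\lambda=-\gamma$~\cite{CGG}, Eq.~\eqref{eq:Hnonpolar} gives
\begin{equation}
H=-4\gamma\,(\text{Im}\,\omega)^2=-144\gamma\,\bar y^2 .
\end{equation}
It contains the expansion term of~\eqref{eq:bianchi}, but not the shear term.

\section{Conclusions}\label{sec:concl}

Previous work had identified the $\uene$ sector of the two-vertex model and, for four edges, three anisotropic or inhomogeneous sectors~\cite{GGG}. We have classified the reductions by all the closed subgroups of $\uene\rtimes\mathbb Z_2$ that contain the matching transformations, for any number of edges. Continuous symmetries merge edges into blocks with $\text U(2)$ holonomies. Discrete symmetries act through $\text O(4)$, and through a point group whenever the sector is not static.

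The classification is complete in a dynamical sense as well: among regular states, no other closed set is stable under all the Hamiltonians with the given symmetry. A particular Hamiltonian can have further invariant sets, such as the level sets of its conserved quantities. We have not classified those, and we have not addressed the quantum theory.

For $N=4$, the known sectors are four out of eighteen, and eight of the others are new even after discarding gauge fixings. For general $N$, seven polyhedra support a non-static isotropic reduction that does not depend on the $\uene$ invariance of the dynamics. The six-edge graph also contains the Bianchi I phase space, on which the standard Hamiltonian lacks the shear term, while a Hamiltonian built from holonomies and fluxes reproduces the effective LQC constraint. These sectors can thus be used to compare different proposals for the dynamics on the same reduced phase space.

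\begin{thebibliography}{99}
\bibitem{Thiemann} T. Thiemann, \emph{Modern Canonical Quantum General Relativity} (Cambridge University Press, 2007).
\bibitem{LT} E. R. Livine and J. Tambornino, J. Math. Phys. \textbf{53}, 012503 (2012).
\bibitem{FS} L. Freidel and S. Speziale, Phys. Rev. D \textbf{82}, 084040 (2010); \textbf{82}, 084041 (2010).
\bibitem{BDS} E. Bianchi, P. Don\`a, and S. Speziale, Phys. Rev. D \textbf{83}, 044035 (2011).
\bibitem{AS} A. Ashtekar and P. Singh, Class. Quantum Grav. \textbf{28}, 213001 (2011).
\bibitem{RV} C. Rovelli and F. Vidotto, Class. Quantum Grav. \textbf{25}, 225024 (2008).
\bibitem{BDGL} E. F. Borja, J. D\'iaz-Polo, I. Garay, and E. R. Livine, Class. Quantum Grav. \textbf{27}, 235010 (2010).
\bibitem{BFGL} E. F. Borja, L. Freidel, I. Garay, and E. R. Livine, Class. Quantum Grav. \textbf{28}, 055005 (2011).
\bibitem{LMB} E. R. Livine and M. Mart\'in-Benito, Class. Quantum Grav. \textbf{30}, 035006 (2013).
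\bibitem{CGG} \'A. Cendal, I. Garay, and L. J. Garay, Phys. Rev. D \textbf{109}, 126011 (2024).
\bibitem{GRV1} I. Garay, S. Rodr\'iguez-Gonz\'alez, and R. Vera, Class. Quantum Grav. \textbf{43}, 035017 (2026), arXiv:2507.06951.
\bibitem{AGL} E. Aranguren, I. Garay, and E. R. Livine, Phys. Rev. D \textbf{105}, 126024 (2022).
\bibitem{GGG} I. Garay, L. J. Garay, and D. H. Gugliotta, \emph{The two-vertex model of loop quantum gravity: anisotropic reduced sectors}, Phys. Rev. D \textbf{111}, 086009 (2025), arXiv:2501.14352.
\bibitem{GRV2} I. Garay, S. Rodr\'iguez-Gonz\'alez, and R. Vera, Phys. Rev. D \textbf{114}, 026018 (2026), arXiv:2604.06572.
\bibitem{global} I. Garay, L. J. Garay, D. H. Gugliotta, S. Rodr\'iguez-Gonz\'alez, and R. Vera, \emph{Global variables and dynamics of emergent cosmology in loop gravity}, arXiv:2609.31123.
\bibitem{KL} W. Kami\'nski and K. Liegener, \emph{Symmetry restriction and its application to gravity}, arXiv:2009.06311.
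\bibitem{SL} R. Sjamaar and E. Lerman, Ann. Math. \textbf{134}, 375 (1991).
\bibitem{Luna} D. Luna, Invent. Math. \textbf{29}, 231 (1975).
\bibitem{BY} B. Bayta\c{s} and N. Yokomizo, \emph{Cosmological states in loop quantum gravity on homogeneous graphs}, arXiv:2210.16439.
\bibitem{Rawnsley} J. H. Rawnsley, Q. J. Math. \textbf{28}, 403 (1977).
\bibitem{KN} G. Kempf and L. Ness, in \emph{Algebraic Geometry}, Lecture Notes in Math. Vol. 732 (Springer, 1979), p. 233; G. W. Schwarz, in \emph{Topological Methods in Algebraic Transformation Groups} (Birkh\"auser, 1989), p. 135.
\bibitem{FL} L. Freidel and E. R. Livine, \emph{U(N) coherent states for loop quantum gravity}, arXiv:1005.2090.
\bibitem{Weyl} H. Weyl, \emph{The Classical Groups} (Princeton University Press, 1939).
\bibitem{Mumford} D. Mumford, \emph{Algebraic Geometry I: Complex Projective Varieties} (Springer, 1976).
\bibitem{CS} J. H. Conway and D. A. Smith, \emph{On Quaternions and Octonions} (A K Peters, 2003).
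\bibitem{BMR} M. V. Battisti, A. Marcian\`o, and C. Rovelli, \emph{Triangulated loop quantum cosmology: Bianchi IX and inhomogeneous perturbations}, arXiv:0911.2653.
\bibitem{Bojowald} M. Bojowald, Class. Quantum Grav. \textbf{20}, 2595 (2003).
\bibitem{Chiou} D.-W. Chiou, Phys. Rev. D \textbf{75}, 024029 (2007).
\end{thebibliography}
\end{document}
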